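# A short proof of the sharp multiplier weak-type inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bu, Yang and Yuan recently proved that, for a Calderón–Zygmund operator $T$, the operator $w^{1/p}Tw^{-1/p}$ maps $L^p$ to $L^{p,\infty}$ with norm $\lesssim [w]_{A_p}^{1/p}[w]_{A_\infty}^{\max\{1/p,1/p'\}}$. We give a short proof, which yields more: a two-weight strong-type bound for sparse operators on half of any set of finite measure. We also shorten the proof of their second theorem, the sharp lower bound for matrix weights.

## 1. Introduction

Throughout, $1<p<\infty$ and
$$s=\min\{p,p'\},\qquad\text{so that}\qquad 1/s=\max\{1/p,1/p'\}<1 .$$
A weight is a locally integrable function on $\mathbb R^n$ that is positive a.e. We write $\langle h\rangle_Q=|Q|^{-1}\int_Qh$ and $w(Q)=\int_Qw$. With suprema over all cubes and $M$ the Hardy–Littlewood maximal operator, put
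$$[w,\sigma]_{A_p}=\sup_Q\langle w\rangle_Q\langle\sigma\rangle_Q^{p-1},\qquad [w]_{A_p}=[w,w^{1-p'}]_{A_p},\qquad [w]_{A_\infty}=\sup_Q\frac1{w(Q)}\int_QM(w\mathbf 1_Q).$$

Let $T$ be an $\omega$-Calderón–Zygmund operator. That is, $T$ is linear and bounded on $L^2$, and its off-diagonal kernel satisfies $|k(x,y)|\le C_k|x-y|^{-n}$ and
$$|k(x+h,y)-k(x,y)|+|k(x,y+h)-k(x,y)|\le\omega\Big(\frac{|h|}{|x-y|}\Big)|x-y|^{-n}\qquad(|x-y|>2|h|)$$
for a modulus of continuity $\omega$. We assume the Dini condition, so that
$$C_T=\|T\|_{L^2\to L^2}+C_k+\int_0^1\omega(t)\frac{dt}t<\infty .$$

**Theorem 1** (Bu–Yang–Yuan [1, Theorem 1.1]). *For every $w\in A_p$,*
$$\big\|w^{1/p}T(w^{-1/p}\,\cdot)\big\|_{L^p\to L^{p,\infty}}\le C_{n,p}\,C_T\,[w]_{A_p}^{1/p}[w]_{A_\infty}^{\max\{1/p,1/p'\}}.$$

### Previous results

Inequalities of this kind go back to Muckenhoupt and Wheeden [16]. Cruz-Uribe and Sweeting [5] proved the bound $[w]_{A_p}^{1/p}[w]_{A_\infty}$. For $p<2$, Lerner, Li, Ombrosi and Rivera-Ríos [14] obtained $[w]_{A_p}^{1+1/p^2}\log^{1/p}(e+[w]_{A_p})$ and conjectured $[w]_{A_p}^{2/p}$. For $p\ge2$, the bound $[w]_{A_p}$ follows from Hytönen's $A_2$ theorem [7]. By [14], no exponent below $\max\{1,2/p\}$ is possible. Since $[w]_{A_\infty}\lesssim[w]_{A_p}$, Theorem 1 attains this exponent and settles the conjecture.

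To my knowledge, the proof in [1] is the only one so far. After sparse domination and Lorentz-space duality, it uses two norm equivalences of Cascante, Ortega and Verbitsky, a local testing estimate, a logarithmic density estimate, the sharp reverse Hölder inequality and the Carleson embedding theorem. It first treats families that are also sparse with respect to $w$. It then removes this restriction by pigeonholing the $A_p$ ratio and constructing principal cubes.

### What is new

A family $\mathcal S$ of cubes from a dyadic grid is *$\eta$-sparse* if there are pairwise disjoint measurable sets $G_Q\subset Q$, $Q\in\mathcal S$, with $|G_Q|\ge\eta|Q|$. Put $\mathcal A_{\mathcal S}h=\sum_{Q\in\mathcal S}\langle h\rangle_Q\mathbf 1_Q$. We deduce Theorem 1 from the following statement.

**Theorem 2.** *Let $\mathcal S$ be $\eta$-sparse, and let $w,\sigma$ be weights with $[w,\sigma]_{A_p}$ and $[w]_{A_\infty}$ finite. Every set $E$ of finite measure has a subset $E'$ with $|E'|\ge|E|/2$ such that, for all $f\ge0$,*
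$$\|\mathbf 1_{E'}\mathcal A_{\mathcal S}(f\sigma)\|_{L^p(w)}\le C_{n,p,\eta}\,[w,\sigma]_{A_p}^{1/p}[w]_{A_\infty}^{1/s}\,\|f\|_{L^p(\sigma)}.$$

The set $E'$ depends on neither $f$ nor $\sigma$, and $\sigma$ need not belong to $A_\infty$.

The new step is a reduction to families of bounded height. A sparse family with $\sum_Q\mathbf 1_Q\le N$ satisfies a strong two-weight bound with constant $[w,\sigma]_{A_p}^{1/p}N^{1/s}$. One application of Chebyshev's inequality shows that, on half of $E$, an arbitrary sparse family behaves like one of height $N\approx[w]_{A_\infty}$.

The bounded-height estimate is a variant of the mixed $A_p$–$A_\infty$ theorem of Hytönen and Lacey [9], and I do not claim its statement as new. We prove it directly, by summation by parts. The whole argument treats all $p$ at once. It uses no testing conditions, norm equivalences, Carleson embedding or principal cubes.

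Some ingredients have clear precedents. Passing to a large subset is a standard way to prove weak-type bounds. Using the reverse Hölder inequality to gain a power of the density $|E\cap Q|/|Q|$ is also a step in [1]. Estimate (2) below is a relative of [8, Lemma 5.2]. Families of bounded height are studied for the maximal operator in [3].

Section 3, which is independent of Section 2, treats the matrix theorem of [1].

### Quoted results

We use three standard facts, all of which are also used in [1].

**(A) The dyadic maximal theorem** [15, Theorem 15.1]. Let $v\ge0$ be locally integrable. Put $\langle f\rangle^v_Q=v(Q)^{-1}\int_Qfv$ and $M_vf=\sup_Q\langle|f|\rangle_Q^v\mathbf 1_Q$, the supremum being over the cubes of a dyadic grid with $v(Q)>0$. Then $M_v$ has norm at most $1$ from $L^1(v)$ to $L^{1,\infty}(v)$, and at most $p'$ on $L^p(v)$.

**(B) The sharp reverse Hölder inequality** [10, Theorem 2.3]. If $r'=2^{n+1}[w]_{A_\infty}$, then $\langle w^r\rangle_Q\le2\langle w\rangle_Q^r$ for every cube $Q$. By Hölder's inequality, every measurable set $E$ therefore satisfies
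$$\langle w\mathbf 1_E\rangle_Q\le2\langle w\rangle_Q\,\langle\mathbf 1_E\rangle_Q^{1/(2^{n+1}[w]_{A_\infty})}.\tag{1}$$

**(C) Sparse domination** [12, 13]. For each compactly supported $F\in L^1$ there are $\eta_n$-sparse families $\mathcal S_1,\dots,\mathcal S_{3^n}$, each in some dyadic grid, such that $|TF|\le C_nC_T\sum_i\mathcal A_{\mathcal S_i}|F|$ a.e.

## 2. Proof of Theorems 1 and 2

In this section $\mathcal S$ is $\eta$-sparse, and implicit constants depend only on $n$, $p$ and $\eta$.

**Lemma 3.** *If $0\le\beta<1<\alpha$ and $0\le h\in L^1$, then*
$$\sum_{Q\in\mathcal S}\min\{\langle h\rangle_Q^\alpha,\langle h\rangle_Q^\beta\}\,|Q|\le\frac1\eta\Big(\frac1{\alpha-1}+\frac1{1-\beta}\Big)\int h .$$

*Proof.* The function $\Phi(t)=\min\{t^\alpha,t^\beta\}$ is nondecreasing. By sparseness and (A) with $v=1$, the sum is at most
$$\frac1\eta\int\Phi(M_1h)=\frac1\eta\int_0^\infty\Phi'(t)\,|\{M_1h>t\}|\,dt\le\frac{\|h\|_1}\eta\int_0^\infty\Phi'(t)\frac{dt}t .$$
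The last integral equals $\frac1{\alpha-1}+\frac1{1-\beta}$. ∎

**Proposition 4.** *Let $v,\sigma\ge0$ be locally integrable, and let $K=\sup_{Q\in\mathcal S}\langle v\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'}$. If $\sum_{Q\in\mathcal S}\mathbf 1_Q\le N$, then for $0\le f\in L^p(\sigma)$,*
$$\|\mathcal A_{\mathcal S}(f\sigma)\|_{L^p(v)}\lesssim KN^{1/s}\|f\|_{L^p(\sigma)}.$$

*Proof.* By monotone convergence we may assume that $\mathcal S$ is finite. Discard the cubes with $\sigma(Q)v(Q)=0$, which contribute nothing. All cubes below belong to $\mathcal S$.

*Step 1: a packing estimate.* We claim that for each $R$,
$$\sum_{Q\subseteq R}\langle\sigma\rangle_Q\langle v\rangle_Q|Q|\lesssim K\,\sigma(R)^{1/p}v(R)^{1/p'}.\tag{2}$$
Replacing $(\sigma,v)$ by $(c_1\sigma,c_2v)$ multiplies $K$ by $c_1^{1/p'}c_2^{1/p}$, and hence multiplies both sides of (2) by $c_1c_2$. So in proving (2) we may assume that $\sigma(R)=v(R)$ and $K=1$.

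Put $h=(\sigma+v)\mathbf 1_R$. For $Q\subseteq R$ we have $\langle\sigma\rangle_Q\langle v\rangle_Q\le\langle h\rangle_Q^2$. Since $s\le p$ and $s\le p'$, we also have
$$\langle\sigma\rangle_Q\langle v\rangle_Q=\big(\langle v\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'}\big)^s\,\langle v\rangle_Q^{1-s/p}\langle\sigma\rangle_Q^{1-s/p'}\le\langle h\rangle_Q^{2-s}.$$
Lemma 3 with $\alpha=2$ and $\beta=2-s$ bounds the left side of (2) by a constant times $\int h=2\sigma(R)^{1/p}v(R)^{1/p'}$. This proves (2).

*Step 2: summation by parts.* Let $0\le g\in L^{p'}(v)$, and define the running maxima
$$a_Q=\max_{R\supseteq Q}\langle f\rangle_R^\sigma,\qquad b_Q=\max_{R\supseteq Q}\langle g\rangle_R^v .$$
Let $\Delta a_Q=a_Q-a_{\widehat Q}\ge0$, where $\widehat Q$ is the smallest cube of $\mathcal S$ strictly containing $Q$, and $a_{\widehat Q}=0$ if there is none. Define $\Delta b_Q$ in the same way. Telescoping gives
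$$\langle f\rangle_Q^\sigma\langle g\rangle_Q^v\le a_Qb_Q=\sum_{R\supseteq Q}\big(a_Rb_R-a_{\widehat R}b_{\widehat R}\big)\le\sum_{R\supseteq Q}\big(b_R\Delta a_R+a_R\Delta b_R\big).$$
Changing the order of summation and using (2), we get
$$\begin{aligned}\int\mathcal A_{\mathcal S}(f\sigma)\,gv&=\sum_Q\langle f\rangle_Q^\sigma\langle g\rangle_Q^v\,\langle\sigma\rangle_Q\langle v\rangle_Q|Q|\\&\lesssim K\sum_R\big(b_R\Delta a_R+a_R\Delta b_R\big)\,\sigma(R)^{1/p}v(R)^{1/p'}.\end{aligned}\tag{3}$$
Pointwise,
$$\sum_R(\Delta a_R)^p\mathbf 1_R\le\Big(\sum_R\Delta a_R\mathbf 1_R\Big)^p\le(M_\sigma f)^p,\qquad\sum_Ra_R^p\mathbf 1_R\le N(M_\sigma f)^p .$$
Integrating against $\sigma$ and using (A) gives
$$\sum_R(\Delta a_R)^p\sigma(R)\lesssim\|f\|_{L^p(\sigma)}^p,\qquad\sum_Ra_R^p\,\sigma(R)\lesssim N\|f\|_{L^p(\sigma)}^p .$$
The same bounds hold with $(b,g,v,p')$ in place of $(a,f,\sigma,p)$. By Hölder's inequality, (3) is therefore
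$$\lesssim K\big(N^{1/p'}+N^{1/p}\big)\|f\|_{L^p(\sigma)}\|g\|_{L^{p'}(v)}.$$
Taking the supremum over $\|g\|_{L^{p'}(v)}\le1$ finishes the proof. ∎

**Proof of Theorem 2.** Put
$$\kappa=\frac1{2^{n+1}p\,[w]_{A_\infty}}\le1,\qquad t_Q=\langle\mathbf 1_E\rangle_Q^{\kappa},\qquad\psi=\sum_{Q\in\mathcal S}t_Q\mathbf 1_Q,\qquad\Lambda=\frac4{\eta\kappa}\approx[w]_{A_\infty}.$$
Lemma 3 with $h=\mathbf 1_E$, $\alpha=1+\kappa$ and $\beta=0$ gives
$$\int_E\psi=\sum_{Q\in\mathcal S}\langle\mathbf 1_E\rangle_Q^{1+\kappa}|Q|\le\frac1\eta\Big(\frac1\kappa+1\Big)|E|\le\frac\Lambda2|E|.$$
By Chebyshev's inequality, $E'=\{x\in E:\psi(x)\le\Lambda\}$ has measure at least $|E|/2$.

Let $v=w\mathbf 1_{E'}$ and
$$\mathcal S_j=\{Q\in\mathcal S:\ Q\cap E'\ne\emptyset,\ \ 2^{-j}<t_Q\le2^{1-j}\},\qquad j\ge1 .$$
Every $Q\in\mathcal S$ with $v(Q)>0$ lies in some $\mathcal S_j$. These families have two properties.

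- *Small $A_p$ constant.* By (1), every $Q\in\mathcal S_j$ satisfies
$$\langle v\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'}\le2t_Q\langle w\rangle_Q^{1/p}\langle\sigma\rangle_Q^{1/p'}\le2^{2-j}[w,\sigma]_{A_p}^{1/p}.$$
- *Height at most $2^j\Lambda$.* If $k$ cubes of $\mathcal S_j$ have a common point, they are nested. The smallest contains a point $x\in E'$, so $k2^{-j}\le\psi(x)\le\Lambda$.

Applying Proposition 4 to each $\mathcal S_j$, we obtain
$$\|\mathcal A_{\mathcal S}(f\sigma)\|_{L^p(v)}\lesssim[w,\sigma]_{A_p}^{1/p}\sum_{j\ge1}2^{-j}(2^j\Lambda)^{1/s}\,\|f\|_{L^p(\sigma)}.$$
Since $s>1$, the series is $\lesssim\Lambda^{1/s}\approx[w]_{A_\infty}^{1/s}$. ∎

**Proof of Theorem 1.** Let $F$ be bounded with compact support. Put $\sigma=w^{1-p'}$ and $f=|F|/\sigma$, so that $\|f\|_{L^p(\sigma)}=\|F\|_{L^p(w)}$. If $E$ is a subset of $\{w^{1/p}\mathcal A_{\mathcal S}|F|>\lambda\}$ of finite measure, Theorem 2 gives
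$$\lambda\,(|E|/2)^{1/p}\le\big\|\mathbf 1_{E'}\mathcal A_{\mathcal S}|F|\big\|_{L^p(w)}\lesssim[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/s}\|F\|_{L^p(w)}.$$
Taking the supremum over $E$ and $\lambda$ bounds the $L^{p,\infty}$ norm of $w^{1/p}\mathcal A_{\mathcal S}|F|$. By (C),
$$\|w^{1/p}TF\|_{L^{p,\infty}}\le C_{n,p}C_T[w]_{A_p}^{1/p}[w]_{A_\infty}^{1/s}\|w^{1/p}F\|_{L^p}.$$
Such $F$ are dense in $L^p(w)$, and the theorem follows. ∎

## 3. The matrix lower bound

For a locally integrable, a.e. positive definite $W:\mathbb R\to\mathbb C^{m\times m}$, let
$$[W]_{\mathcal A_p}=\sup_I\frac1{|I|}\int_I\Big(\frac1{|I|}\int_I\|W^{1/p}(x)W^{-1/p}(y)\|^{p'}dy\Big)^{p-1}dx,$$
where $I$ ranges over bounded intervals. Let $H$ be the Hilbert transform.

**Theorem 5** (Bu–Yang–Yuan [1, Theorem 1.3]). *For all $m\ge2$ and $t\ge1$,*
$$\sup_{[W]_{\mathcal A_p}\le t}\big\|W^{1/p}H(W^{-1/p}\,\cdot)\big\|_{L^p\to L^{p,\infty}}\ge c_p\,t^{1+\min\{\frac1p,\frac1{p(p-1)}\}}.$$

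The matching upper bound follows from [4, 5]. The sharp strong-type lower bounds are due to [6] for $p=2$ and to [2, 11] for all $p$.

We keep the mechanism of [1, 2]: a triangular matrix, a Cantor set and a commutator with positive kernel. The simplification is to build the example from powers of the distance to the Cantor set and one indicator function. A single averaging estimate then replaces the case-by-case verification in [1, Proposition 3.1]. In this section implicit constants depend only on $p$.

Start from $[0,1]$, and repeatedly keep the two end subintervals of relative length $1/8$. Generation $j$ consists of $2^j$ *Cantor intervals* of length $8^{-j}$. Their union $\mathcal C_j$ has measure $4^{-j}$. Let $\mathcal C=\bigcap_j\mathcal C_j$ and $\rho=\operatorname{dist}(\cdot,\mathcal C)$. For an interval $I$ put $r_I=|I|+\operatorname{dist}(I,\mathcal C)$, so that $\rho\le r_I$ on $I$.

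**Lemma 6.** *Let $\lambda>0$ and $0<\theta<2/3$. For every bounded interval $I$ and every Cantor interval $J$,*
$$|\{x\in I:\rho(x)\le\lambda\}|\lesssim(\lambda/r_I)^{2/3}|I|,\tag{4}$$
$$\langle\rho^{\theta-2/3}\rangle_I\lesssim\theta^{-1}r_I^{\theta-2/3},\qquad\int_J\rho^{\theta-2/3}\gtrsim\theta^{-1}|J|^{\theta+1/3}.\tag{5}$$

*Proof.* In (4) we may assume that $\lambda<r_I/2$ and that the set is nonempty. Then $\operatorname{dist}(I,\mathcal C)\le\lambda<r_I/2<|I|$. The interval $3I$ meets $O(1)$ Cantor intervals of the first generation with length at most $|I|$. Each has $O((|I|/\lambda)^{1/3})$ descendants in the first generation with length at most $\lambda$. The closed $\lambda$-neighbourhoods of these descendants cover the set in (4). Its measure is thus $\lesssim\lambda^{2/3}|I|^{1/3}$, which proves (4).

The layer-cake formula and (4) give
$$\langle(r_I/\rho)^{2/3-\theta}\rangle_I\lesssim1+\int_0^1z^{\theta-1}dz\lesssim\theta^{-1}.$$
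Finally, for each $k\ge0$, the interval $J$ contains $2^k$ gaps of $\mathcal C$ of length $\frac348^{-k}|J|$. On a gap, $\rho$ is at most the length of the gap. Hence
$$\int_J\rho^{\theta-2/3}\gtrsim\sum_{k\ge0}2^k(8^{-k}|J|)^{\theta+1/3}=\frac{|J|^{\theta+1/3}}{1-8^{-\theta}}\gtrsim\theta^{-1}|J|^{\theta+1/3}.\qquad∎$$

**Proof of Theorem 5.** Fix an integer $N\ge1$, and let
$$\delta=\frac1{6N},\qquad\varepsilon=\frac16N^{-\min\{1,\frac1{p-1}\}},\qquad\tau=\frac\delta p+\frac\varepsilon{p'} .$$
Then $\delta\le\tau\le\varepsilon\le1/6$ and $\varepsilon^{1-p}\lesssim N$. Define
$$\sigma=\varepsilon\rho^{\varepsilon-2/3},\qquad w=\delta\rho^{\delta-2/3}+4^N\mathbf 1_{\mathcal C_N},\qquad\varphi(x)=N^{1/p}\int_0^x\rho^{-1/3-\tau},$$
$$L=\begin{pmatrix}\sigma^{-1/p'}&0\\-\varphi w^{1/p}&w^{1/p}\end{pmatrix},\qquad W=(L^*L)^{p/2}.$$
By (5), $\varphi$ is continuous and increasing, and $W$ is locally integrable. Also $|W^{1/p}z|=|Lz|$ for all $z\in\mathbb C^2$.

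*The characteristic.* Since $\rho\le8^{-N}$ on $\mathcal C_N$, (4) gives
$$\langle4^N\mathbf 1_{\mathcal C_N}\rangle_I\lesssim4^N\min\{1,8^{-N}/r_I\}^{2/3}\le4^N(8^{-N}/r_I)^{2/3-\delta}=\sqrt2\,r_I^{\delta-2/3}.$$
Together with (5) for $\theta=\varepsilon$, $\delta$ and $\frac13-\tau$, this yields
$$\langle\sigma\rangle_I\lesssim r_I^{\varepsilon-2/3}\le\frac{\inf_I\sigma}\varepsilon,\qquad\langle w\rangle_I\lesssim r_I^{\delta-2/3}\le\frac{\inf_Iw}\delta,\qquad\operatorname{osc}_I\varphi\lesssim N^{1/p}r_I^{2/3-\tau}.$$
The matrix $W^{1/p}(x)W^{-1/p}(y)$ has the same norm as
$$L(x)L(y)^{-1}=\begin{pmatrix}(\sigma(y)/\sigma(x))^{1/p'}&0\\(\varphi(y)-\varphi(x))\,w(x)^{1/p}\sigma(y)^{1/p'}&(w(x)/w(y))^{1/p}\end{pmatrix}.$$
Estimating the three entries separately, we get
$$[W]_{\mathcal A_p}\lesssim\varepsilon^{1-p}+\delta^{-1}+\sup_I\,(\operatorname{osc}_I\varphi)^p\langle w\rangle_I\langle\sigma\rangle_I^{p-1}\lesssim N.\tag{6}$$
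In the last term the powers of $r_I$ cancel, by the choice of $\tau$.

*The test function.* Let $u=\min\{\rho^{\tau-2/3},B\}\mathbf 1_{[0,1]}$. By (5) and monotone convergence, we can fix $B$ so large that
$$\int_Ju\gtrsim\varepsilon^{-1}|J|^{\tau+1/3}\tag{7}$$
for the finitely many Cantor intervals $J$ of generation at most $N$. The function $\vec f=(u,\varphi u)^{\mathsf T}$ is bounded with compact support, and $L\vec f=(\sigma^{-1/p'}u,0)^{\mathsf T}$. Hence
$$\|W^{1/p}\vec f\|_{L^p}^p\le\varepsilon^{1-p}\int_0^1\rho^{\delta-2/3}\lesssim\varepsilon^{1-p}N.\tag{8}$$

The second coordinate of $LH\vec f$ is $w^{1/p}(H(\varphi u)-\varphi Hu)$. So for a.e. $x$,
$$|W^{1/p}(x)H\vec f(x)|\ge\frac{w(x)^{1/p}}\pi\int\frac{\varphi(x)-\varphi(y)}{x-y}\,u(y)\,dy,\tag{9}$$
and the integrand is nonnegative.

Let $x\in\mathcal C_N$. For $1\le j\le N$, let $J_j$ be the sibling of the Cantor interval of generation $j$ that contains $x$. The $J_j$ are pairwise disjoint. The parent of $J_j$ contains $x$, and $\rho\le8|J_j|$ on it. So for $y\in J_j$ the difference quotient in (9) is $\gtrsim N^{1/p}|J_j|^{-1/3-\tau}$. By (7), each of the $N$ intervals $J_j$ contributes $\gtrsim N^{1/p}\varepsilon^{-1}$ to the integral.

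Since $w\ge4^N=|\mathcal C_N|^{-1}$ on $\mathcal C_N$, it follows that $\|W^{1/p}H\vec f\|_{L^{p,\infty}}\gtrsim N^{1+1/p}\varepsilon^{-1}$. With (8), this gives
$$\frac{\|W^{1/p}H\vec f\|_{L^{p,\infty}}}{\|W^{1/p}\vec f\|_{L^p}}\gtrsim N\varepsilon^{-1/p}\ge N^{1+\min\{\frac1p,\frac1{p(p-1)}\}}.$$

For $m>2$, use $W\oplus\mathrm{Id}_{m-2}$ and extend $\vec f$ by zeros. By (6), the characteristic is at most $C_pN$, with $C_p$ independent of $m$. If $t\ge C_p$, take $N=\lfloor t/C_p\rfloor$. If $1\le t<C_p$, the identity weight suffices. ∎
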